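\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\LA}{\mathbb{A}}
\newcommand{\LB}{\mathbb{B}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\Hg}{\mathcal{H}}
\newcommand{\Cont}{\mathcal{C}}
\newcommand{\an}{\mathbf{\Sigma}^1_1}

\title{Descriptive Complexity of Homogeneity of Continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

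\begin{document}
\maketitle

\begin{abstract}
A continuum is homogeneous if its homeomorphism group acts transitively on it. Bellamy asked for the descriptive complexity of this property. It is known to be Borel for plane continua, and to be analytic but not $G_{\delta\sigma}$ in cubes of higher dimension. We show that for every $3\leq n\leq\omega$ the homogeneous subcontinua of $[0,1]^n$ form a complete analytic set, and that one-dimensional continua already witness this. The proof starts from the encoding of trees that Hoyrup, Kihara and Selivanov devised for integral \v{C}ech homology. It also requires an equivariant form of the combinatorial model of the Menger curve, which we develop.

\medskip
{\bf Keywords}: homogeneous continuum, complete analytic set, \v{C}ech homology, Menger curve, projective Fra\"iss\'e limit
\end{abstract}

\tableofcontents

\section{Introduction}

How hard is it to recognize that a space looks the same at all of its points? Can this be read off from finite approximations of the space, or does one have to produce the homeomorphisms? Descriptive set theory makes such questions precise. A property of compact spaces defines a subset of a hyperspace, and a criterion that only quantifies over countable data, such as finite covers by basic open sets, defines a Borel subset. Many classes of continua have been analyzed from this point of view \cite{CDM05,Kec95}.

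This article is about homogeneous continua. A \emph{continuum} is a non-empty connected compact metrizable space, a \emph{curve} is a one-dimensional continuum, and a space is \emph{homogeneous} if any point can be sent to any other by a homeomorphism of the space. Let $\I=[0,1]$, and for $n\leq\omega$ let $\Hg(\I^n)$ be the set of homogeneous subcontinua of $\I^n$. The following problem is due to Bellamy; see \cite{Kru21}.

\begin{question}\label{q1}
What is the descriptive complexity of $\Hg(\I^n)$? In particular, is it Borel?
\end{question}

Hoehn and Oversteegen \cite{HO16} proved that the homogeneous plane continua are the point, the circle, the pseudo-arc and the circle of pseudo-arcs. It follows that $\Hg(\I^2)$ is Borel. Krupski \cite{Kru21} proved that $\Hg(\I^n)$ is always analytic, and that it is not $G_{\delta\sigma}$ when $n\geq3$. To our knowledge these are the best bounds obtained so far.

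We answer Question \ref{q1} in all the remaining cases: \emph{for $3\leq n\leq\omega$, the set $\Hg(\I^n)$ is $\an$-complete} (Corollary \ref{cor_cubes}). Hence $\Hg(\I^n)$ is Borel exactly when $n\leq 2$.

For disconnected spaces, hardness is easy to obtain. If $G$ and $H$ are countable torsion-free abelian groups, the disjoint union of their Pontryagin duals is homogeneous if and only if $G\cong H$, and this relation is $\an$-complete \cite{DM08}. Such examples are neither connected nor, in general, finite-dimensional. Curves are much more constrained. Anderson \cite{And58} showed that the circle and the Menger curve are the only locally connected homogeneous curves, and a substantial part of the subject is concerned with describing the others \cite{Cas61,Pra02}. So one could still hope for a positive answer to the next question.

\begin{question}\label{q2}
Is there a Borel criterion for the homogeneity of curves?
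\end{question}

The answer is negative. We assign to each tree $T$ on $\N$, continuously, a curve $X_T\subseteq\I^3$ that is homogeneous if and only if $T$ has an infinite branch (Theorem \ref{thm_main}). Completeness in every other dimension follows (Corollary \ref{cor_dim}).

The main idea comes from Hoyrup, Kihara and Selivanov \cite[Section 4]{HKS}. They showed that the non-triviality of a \v{C}ech homology group of a compact space is arithmetical for finite coefficients, but $\Sigma^1_1$-complete for integer coefficients. For the second result they turn a tree into an inverse system of free abelian groups, built from the maps $x\mapsto 2x$, $x\mapsto3x$ and $(x,y)\mapsto x+y$. We use both sides of this contrast. A version of their system is always solvable modulo the powers of $5$, and this makes $X_T$ connected. Its integer solutions detect the branches of $T$, and they are exactly what is needed to carry a certain loop of $X_T$ to all the other points.

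Two further ingredients have earlier sources. First, $X_T$ is modeled on inverse limits of non-regular coverings. The homogeneity of such limits was studied over manifolds by Schori \cite{Sch66}, Rogers and Tollefson \cite{RT71}, and Fokkink and Oversteegen \cite{FO02}. Inverse limits of coverings of the Menger curve were used by Case \cite{Cas61} and Prajs \cite{Pra02}. Second, we obtain homeomorphisms by the projective Fra\"iss\'e method of Irwin and Solecki \cite{IS06}, in the form that Panagiotopoulos and Solecki \cite{PS22} developed for the Menger curve. Their finite graphs are replaced here by infinite graphs with a group action (Theorem \ref{thm_M}). This requires a different proof of amalgamation, and we give all the details.

Section \ref{sec_prelim} collects the classical facts that we use and an obstruction to homogeneity. Section \ref{sec_action} encodes a tree in a group action on a Cantor set. Section \ref{sec_graphs} builds the space over which this action is suspended. Section \ref{sec_main} combines the two and proves the main results.

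\section{Preliminaries}\label{sec_prelim}

We follow \cite{Kec95} for descriptive set theory and \cite{Eng78,HW41} for dimension theory.

\subsection{Hyperspaces and trees}

Let $\Cont(\I^n)$ be the space of subcontinua of $\I^n$ with the Hausdorff metric. A subset of a Polish space is \emph{$\an$-complete} if it is analytic and every analytic subset of a zero-dimensional Polish space is a continuous preimage of it. Such a set is not Borel.

Let $\Tr$ be the set of non-empty trees on $\N$. It is a closed subset of $2^{\N^{<\N}}$, hence a zero-dimensional compact metrizable space. A tree is \emph{ill-founded} if it has an infinite branch, and \emph{well-founded} otherwise. The ill-founded trees form a $\an$-complete set \cite[Theorem 27.1]{Kec95}.

\begin{fact}[Krupski \cite{Kru21}]\label{fact_upper}
For every $n\leq\omega$, the set $\Hg(\I^n)$ is analytic in $\Cont(\I^n)$.
\end{fact}

\subsection{Dimension}

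\begin{fact}[{\cite[Theorems 1.12.2 and 1.11.4]{Eng78}}]\label{fact_dim}
Let $X$ be a compact metrizable space.
\begin{enumerate}
\item If $X$ is the image of a zero-dimensional compact metrizable space under a continuous map whose fibers have at most two points, then $\dim X\leq1$.
\item If $\dim X\leq 1$, then $X$ embeds in $\I^3$.
\end{enumerate}
\end{fact}

\subsection{Loops in homogeneous spaces}

\begin{fact}[Effros \cite{Eff65}]\label{fact_effros}
Let $X$ be a homogeneous compact metric space, $x\in X$ and $\epsilon>0$. The points $h(x)$, where $h$ ranges over the homeomorphisms of $X$ that move every point by less than $\epsilon$, form a neighborhood of $x$.
\end{fact}

For a continuous map $w:X\to\R/\ZZ$, let $O(X,w)$ be the set of base points of those loops $\eta$ in $X$ for which $w\circ\eta$ has winding number $1$.

\begin{lemma}\label{lem_open}
If $X$ is a homogeneous compact metric space, then $O(X,w)$ is open.
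\end{lemma}
\begin{proof}
Choose $\epsilon$ so that points at distance less than $\epsilon$ have $w$-images at distance less than $1/2$. Let $\eta$ witness that $x\in O(X,w)$, and let $h$ be a homeomorphism moving every point by less than $\epsilon$. The loops $w\circ h\circ\eta$ and $w\circ\eta$ are never antipodal, so they have the same winding number. Thus $h(x)\in O(X,w)$, and Fact \ref{fact_effros} applies.
\end{proof}

\subsection{The acting group}

Let $F$ be the free group on two generators $s,t$. Throughout the article,
\[
\Gamma=F\times\ZZ^\N,
\]
with the product of the discrete topologies. We regard $F$ and $\ZZ^\N$ as subgroups of $\Gamma$. Let $\deg:\Gamma\to\ZZ$ be the homomorphism that sends $t$ to $1$ and vanishes on $s$ and on $\ZZ^\N$. Define
\[
\Lambda_0=\Gamma,\qquad \Lambda_{n+1}=\{\lambda\in\ZZ^\N:\lambda_i=0\text{ for all }i<n\},\qquad \Gamma_n=\Gamma/\Lambda_n .
\]
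The subgroups $\Lambda_n$ are open and normal, and $\Gamma$ is the inverse limit of the discrete groups $\Gamma_n$. Each $\Gamma_n$ is countable and torsion-free, and $\Lambda_n/\Lambda_m$ is finitely generated for $n\leq m$. An automorphism $\alpha$ of $\Gamma$ is \emph{admissible} if $\alpha(\Lambda_n)=\Lambda_n$ for all $n$.

\section{Encoding a tree in a group action}\label{sec_action}

In this section $\ZZ_5$ denotes the ring of $5$-adic integers.

\subsection{A system of linear equations}

The encoding of \cite[Section 4.3]{HKS} rests on two observations. A non-zero integer cannot be divided by $2$, or by $3$, forever. On the other hand, for each $j$, every integer is the sum of a multiple of $2^j$ and a multiple of $3^j$. We use a variant of that encoding in which the set of unknowns does not depend on the tree.

Fix integers $\kappa_j,\nu_j$ with $2^j\kappa_j+3^j\nu_j=1$. Let $V$ be the set of unknowns $x_\sigma,y_{\sigma,j},z_{\sigma,j}$, for $\sigma\in\N^{<\N}$ and $j\in\N$. For $T\in\Tr$, with characteristic function $1_T$, consider the linear forms
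\begin{align*}
&x_\sigma-y_{\sigma,0}-z_{\sigma,0},\\
&y_{\sigma,j}-2y_{\sigma,j+1}-1_T(\sigma j)\,\kappa_j\,x_{\sigma j},\\
&z_{\sigma,j}-3z_{\sigma,j+1}-1_T(\sigma j)\,\nu_j\,x_{\sigma j}.
\end{align*}
They are indexed by a countable set $J$ independent of $T$, and they define a homomorphism $L_T:\ZZ^V\to\ZZ^J$.

\begin{lemma}\label{lem_system}
Let $T\in\Tr$.
\begin{enumerate}
\item If $T$ is ill-founded, then some element of $\ker L_T$ satisfies $x_\emptyset=1$.
\item If $T$ is well-founded, then every element of $\ker L_T$ satisfies $x_\emptyset=0$.
\item For every $m$, the values modulo $5^m$ of $x_\emptyset$ and of all the forms can be prescribed simultaneously and arbitrarily.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Fix a branch. For each prefix $\sigma$ of the branch, followed on the branch by $j$, put $x_\sigma=1$, and put $y_{\sigma,i}=2^{j-i}\kappa_j$ and $z_{\sigma,i}=3^{j-i}\nu_j$ for $i\leq j$. Set all the other unknowns to $0$. Then every form vanishes.

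2. Take an element of $\ker L_T$ and $\sigma\in T$. Suppose that $x_{\sigma j}=0$ whenever $\sigma j\in T$. Then $y_{\sigma,0}=2^jy_{\sigma,j}$ and $z_{\sigma,0}=3^jz_{\sigma,j}$ for all $j$. Hence $y_{\sigma,0}=z_{\sigma,0}=0$, and $x_\sigma=0$. By well-founded induction, $x_\sigma=0$ for all $\sigma\in T$.

3. Work in $\ZZ/5^m\ZZ$. Give $x_\emptyset$ its prescribed value, and set the other $x_\sigma$ and all the $y_{\sigma,0}$ to $0$. The first form determines $z_{\sigma,0}$. Since $2$ and $3$ are invertible, the other forms determine $y_{\sigma,j+1}$ and $z_{\sigma,j+1}$ by recursion on $j$. Finally, lift each unknown to an integer.
\end{proof}

We use infinitely many copies of this system. By means of a fixed bijection between $\N$ and $\N\times V$, write each $\lambda\in\ZZ^\N$ as a sequence $(\lambda^{(n)})_{n\in\N}$ of elements of $\ZZ^V$. Put
\[
r(\lambda)=\sum_n5^n\,x_\emptyset(\lambda^{(n)})\in\ZZ_5,\qquad
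\ell_T(\lambda)=\big(L_T\lambda^{(n)}\big)_{n\in\N}\in\ZZ_5^{\N\times J}.
\]
These maps are homomorphisms in $\lambda$, and they are continuous in $(T,\lambda)$.

\begin{corollary}\label{cor_system}
The homomorphism $(r,\ell_T)$ has dense image. The group $r(\ker\ell_T)$ is $\ZZ_5$ if $T$ is ill-founded, and is $\{0\}$ if $T$ is well-founded.
\end{corollary}
\begin{proof}
Applying Lemma \ref{lem_system}(3) to each $\lambda^{(n)}$ shows that $(r,\ell_T)$ is onto modulo $5^m$ for every $m$, which gives density. If $\mathbf v\in\ker L_T$ satisfies $x_\emptyset=1$ and $a=\sum_na_n5^n$ with integer digits $a_n$, then $\lambda=(a_n\mathbf v)_n$ satisfies $\ell_T(\lambda)=0$ and $r(\lambda)=a$. The well-founded case is Lemma \ref{lem_system}(2).
\end{proof}

\subsection{The action}

Let $K=\ZZ_5\times\ZZ_5\times\ZZ_5^{\N\times J}$, a profinite abelian group. For $T\in\Tr$ and $\lambda\in\ZZ^\N$, put
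\begin{align*}
s\cdot(a,b,c)&=(a+1,\ b,\ c),\\
t\cdot(a,b,c)&=(a,\ b+a,\ c),\\
\lambda\cdot(a,b,c)&=(a,\ b+r(\lambda),\ c+\ell_T(\lambda)).
\end{align*}
The third map commutes with the first two, so this defines an action of $\Gamma$. It is continuous jointly in $T$, $\gamma\in\Gamma$ and $k\in K$. We write $K_T$ for $K$ equipped with this action.

\begin{proposition}\label{prop_action}
Every orbit of $K_T$ is dense, and $t\cdot0=0$. Moreover:
\begin{enumerate}
\item If $T$ is ill-founded, then for every $k_0\in K$ there is an admissible automorphism $\alpha$ such that $\gamma\cdot k+k_0=\alpha(\gamma)\cdot(k+k_0)$ for all $\gamma\in\Gamma$ and $k\in K$.
\item If $T$ is well-founded and $a\in\ZZ_5\setminus\ZZ$, then no $\gamma\in\Gamma$ with $\deg\gamma=1$ fixes $(a,0,0)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The elements $s^m\lambda$ act by translations, which are dense in $K$ by Corollary \ref{cor_system}. Clearly $t$ fixes $0$.

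1. Let $k_0=(a_0,b_0,c_0)$. Choose $\mu\in\ker\ell_T$ with $r(\mu)=-a_0$, and define
\[
\alpha(g,\lambda)=(g,\ \lambda+\deg(g)\mu).
\]
This automorphism fixes $\ZZ^\N$ pointwise, so it is admissible. The elements $\gamma$ satisfying the required identity for all $k$ form a subgroup. It contains $s$ and $\ZZ^\N$, which act by translations and are fixed by $\alpha$. It contains $t$, because $t\cdot(k+k_0)=t\cdot k+k_0+(0,a_0,0)$ and $\mu$ acts as the translation by $(0,-a_0,0)$.

2. By induction on the length of $g\in F$, there are integers $e(g),n(g)$ such that
\[
g\cdot(a,b,c)=(a+e(g),\ b+\deg(g)a+n(g),\ c)\qquad\text{for all }(a,b,c)\in K.
\]
Suppose that $(g,\lambda)$ has degree $1$ and fixes $(a,0,0)$. Then $\ell_T(\lambda)=0$ and $a+n(g)+r(\lambda)=0$. The first equality gives $r(\lambda)=0$ by Corollary \ref{cor_system}, so $a\in\ZZ$.
\end{proof}

\section{An equivariant Menger construction}\label{sec_graphs}

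We want to suspend the action $K_T$ over a one-dimensional base on which every admissible automorphism is realized. The next theorem provides the total space of such a base. If $\Gamma$ is replaced by the trivial group, the construction becomes the model of the Menger curve from \cite{PS22}.

\begin{theorem}\label{thm_M}
There is a topological space $M$, with an action of $\Gamma$ by homeomorphisms, that has the following properties.
\begin{enumerate}
\item $M$ is path-connected, and $M=\Gamma M_0$ for some compact $M_0\subseteq M$.
\item For each $n$, every point of $M$ has an open $\Lambda_n$-invariant neighborhood $U$ such that $\gamma U\cap U=\emptyset$ for all $\gamma\notin\Lambda_n$.
\item If $\Gamma$ acts continuously on a zero-dimensional compact metrizable space $P$, then the quotient $X(P)=(M\times P)/\Gamma$ by the diagonal action is compact, metrizable and of dimension at most $1$.
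\item For every admissible $\alpha$ and all $x,y\in M$, there is a homeomorphism $h$ of $M$ with $h(x)=y$ and $h(\gamma z)=\alpha(\gamma)h(z)$ for all $\gamma\in\Gamma$ and $z\in M$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section.

\subsection{Graphs with an action}

A \emph{graph} is a set with a reflexive symmetric relation $\sim$. An \emph{edge} is a pair $a\sim a'$, possibly with $a=a'$. In particular, each vertex counts as one of its own neighbors. Subsets carry the induced relation.

\begin{definition}
A \emph{$\Gamma$-graph of level $n$} is a non-empty connected graph on which $\Gamma$ acts by automorphisms, with finitely many orbits of edges, so that the stabilizer of every vertex is $\Lambda_n$. It is \emph{loopless} if distinct adjacent vertices always lie in distinct orbits.

A \emph{morphism} $f:B\to A$ of $\Gamma$-graphs, possibly of different levels, is an equivariant map that sends edges to edges, is onto the edges of $A$, and has connected fibers.
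\end{definition}

The last two conditions imply that preimages of connected sets are connected. So morphisms are closed under composition, and in the constructions below the new graph is automatically connected. Every $\Gamma$-graph is locally finite, because distinct edges issuing from one vertex lie in distinct orbits. Up to isomorphism there are countably many $\Gamma$-graphs and morphisms. Every $\Gamma$-graph has a morphism to the one-point graph, which has level $0$.

\paragraph{Raising the level.}
Let $A$ have level $n$ and let $m\geq n$. Choose a set $S$ of representatives of the vertex orbits of $A$, and map $\Gamma_m\times S$ to $A$ by $(\gamma,a)\mapsto\gamma a$. For each orbit of edges of $A$, put in one orbit of edges above it. Also put in the orbits of the edges $(1,a)\sim(\lambda,a)$, for $a\in S$ and $\lambda$ in a finite generating set of $\Lambda_n/\Lambda_m$. These last edges make the fibers connected. We obtain a $\Gamma$-graph of level $m$ with a morphism to $A$.

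\paragraph{Subdivision.}
Let $A^*$ be obtained from $A$ by replacing each edge $a\sim a'$, $a\neq a'$, with a path $a\sim(a,a')\sim(a',a)\sim a'$. The map that fixes $A$ and sends $(a,a')$ to $a$ is a morphism $A^*\to A$. No element of $\Gamma$ exchanges two distinct vertices of $A$, because the groups $\Gamma_n$ are torsion-free. Hence $A^*$ is loopless.

\paragraph{Fiber products.}
Let $f:B\to A$ and $f':B'\to A$ be morphisms between $\Gamma$-graphs \emph{of the same level}. Their fibers are finite, since a fiber meets each orbit at most once. So $\{(b,b'):f(b)=f'(b')\}$, with coordinatewise adjacency, has finitely many orbits of edges. Its projection to $B$ is onto the edges because $f'$ is, and the fibers of this projection are copies of fibers of $f'$. The situation is symmetric, so both projections are morphisms.

\medskip
When the levels differ, the fiber product may have infinitely many orbits. We get around this by sliding edges.

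\begin{lemma}\label{lem_amalg}
For all morphisms $f:B\to A$ and $f':B'\to A$, there are a $\Gamma$-graph $D$ and morphisms $g:D\to B$ and $g':D\to B'$ with $fg=f'g'$.
\end{lemma}
\begin{proof}
After raising levels, we may assume that $B$ and $B'$ have the same level $m$. Consider the $\Gamma$-graphs of level $m$ equipped with a morphism to $A$. For two of them, write $B\equiv B'$ if the conclusion holds with $D$ of level $m$. This relation is transitive, as one sees by taking a fiber product over the middle graph. We show that any two such graphs are equivalent.

If $f(x)\sim f(y)$, let $B+xy$ be the graph $B$ with the orbit of an edge between $x$ and $y$ added. The map $f$ is still a morphism on it.

\begin{claim}\label{claim_edge}
$B\equiv B+xy$.
\end{claim}

Suppose first that there is a vertex $y'$ with $x\sim y'\sim y$ and $f(y')=f(y)$. Let $D$ be $B$ together with new vertices $\gamma z$, $\gamma\in\Gamma_m$, where $\gamma z$ is joined to $\gamma x$, $\gamma y'$ and $\gamma y$. Extend the identity of $B$ in two ways. Sending $\gamma z$ to $\gamma y'$ gives a morphism $D\to B$, and sending $\gamma z$ to $\gamma y$ gives a morphism $D\to B+xy$. The two agree after composition with $f$.

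In general, choose an edge $x_0\sim y_0$ of $B$ above $f(x)\sim f(y)$. Choose walks $x_0,\ldots,x_i=x$ and $y_0,\ldots,y_j=y$ inside the two fibers. Add successively the orbits of
\[
x_0y_1,\ \ldots,\ x_0y_j,\ x_1y_j,\ \ldots,\ x_iy_j.
\]
Each addition is of the special kind just treated. The same additions can be made starting from $B+xy$, and they lead to the same final graph. This proves the claim.

Next, attaching a new orbit of pendant vertices to $B$ gives an equivalent graph, because collapsing the pendant edges is a morphism. So we may assume that $B$ and $B'$ have the same number of vertex orbits above each vertex orbit $\Gamma a$ of $A$. Choose representatives of these orbits in $f^{-1}(a)$ and $f'^{-1}(a)$, and match them. This yields an equivariant bijection of the vertex sets that carries $f$ to $f'$. Identify the vertex sets in this way. By finitely many applications of Claim \ref{claim_edge}, both $B$ and $B'$ are equivalent to the graph that has the edges of both.
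\end{proof}

\subsection{Generic sequences}

\begin{definition}
A sequence of morphisms $A_0\leftarrow A_1\leftarrow\cdots$ is \emph{generic} if $A_0$ is a point, every $A_n$ is loopless, the levels tend to infinity, and the following holds. For every morphism $g:B\to A_n$ there are $m>n$ and a morphism $h:A_m\to B$ such that $gh$ is the bonding map $A_m\to A_n$.
\end{definition}

Generic sequences exist. Indeed, there are countably many morphisms $g$ into each $A_n$, and we can schedule them so that one is treated at each stage $m\geq n$. To obtain $A_{m+1}$, amalgamate $g$ with $A_m\to A_n$, raise the level above $m$, and subdivide.

Given a generic sequence, let $\LA$ be the inverse limit of the discrete sets $A_n$, with projections $p_n:\LA\to A_n$. These are surjective, and $\Gamma$ acts continuously on $\LA$. Write $x\sim y$ if $p_nx\sim p_ny$ for all $n$. A \emph{chart} is a map $fp_n:\LA\to A$, where $f:A_n\to A$ is a morphism. Charts are locally constant, surjective and equivariant, and they preserve $\sim$.

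\begin{lemma}\label{lem_limit}
\leavevmode
\begin{enumerate}
\item For every chart $\varphi:\LA\to A$ and morphism $g:B\to A$, there is a chart $\psi:\LA\to B$ with $g\psi=\varphi$.
\item The relation $\sim$ is an equivalence relation on $\LA$ whose classes have at most two points.
\item If $x_j\to x$, $m_j\to\infty$ and $p_{m_j}y_j\sim p_{m_j}x_j$ for all $j$, then a subsequence of $(y_j)$ converges to a point $y\sim x$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Write $\varphi=fp_n$, amalgamate $f$ and $g$ by Lemma \ref{lem_amalg}, and apply genericity to the resulting morphism into $A_n$.

2. It is enough to rule out three distinct points $x\sim y\sim z$. Choose $n$ so that $p_n$ separates them, and lift $p_n$ to a chart $\psi:\LA\to A_n^*$. The only edges of $A_n^*$ that are not collapsed in $A_n$ are the middle edges $(a,a')\sim(a',a)$, and each vertex lies on at most one of them. Hence $\psi x=\psi z$, and $p_nx=p_nz$, a contradiction.

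3. For each $n$ and all large $j$, the vertex $p_ny_j$ is one of the finitely many neighbors of $p_nx$. A diagonal argument gives the subsequence.
\end{proof}

We define $M=\LA/{\sim}$, with the quotient topology and the induced action. Thus a point of $M$ is a class $Z\subseteq\LA$.

\subsection{Moving a point}

To prove homogeneity, we need Lemma \ref{lem_limit}(1) with control over the image of one class. The idea is to dig a tunnel from a neighboring fiber to that class, while a spare copy of the graph keeps the other fibers connected. It is related to the treatment of locally non-separating sets in \cite{PS22}.

\begin{lemma}\label{lem_pointed}
Let $Z$ be a class and $\varphi:\LA\to A$ a chart with $\varphi(Z)=\{a\}$. Let $g:B\to A$ be a morphism and $b\in g^{-1}(a)$. Then there is a chart $\psi:\LA\to B$ with $g\psi=\varphi$ and $\psi(Z)=\{b\}$.
\end{lemma}
\begin{proof}
Replacing $B$ with $B^*$, we may assume that $B$ is loopless. Lemma \ref{lem_limit}(1) gives a chart $\psi$ with $g\psi=\varphi$. The set $\psi(Z)$ is a vertex or an edge of the connected fiber $g^{-1}(a)$. By moving along a walk to $b$, it suffices to prove the following.

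\begin{claim}
If $u\sim v$ are distinct vertices of $g^{-1}(a)$ and $\psi(Z)\subseteq\{u,v\}$, then there is a chart $\psi':\LA\to B$ with $g\psi'=\varphi$ and $\psi'(Z)=\{v\}$.
\end{claim}

Note that $v\notin\Gamma u$. Note also that $\gamma u$ determines $\gamma v$, since $u$ and $v$ have the same stabilizer.

Write $\psi=fp_m$. For large $m$, the morphism $f$ sends every neighbor of a vertex of $p_m(Z)$ into $\{u,v\}$. Otherwise Lemma \ref{lem_limit}(3) would produce a point of $Z$ outside $\psi^{-1}\{u,v\}$. Fix such an $m$.

Define a $\Gamma$-graph $E$ with four \emph{layers}. Its vertices are the pairs $(e,i)$ with $e\in A_m$ and $i\in\{0,1,2\}$, together with the pairs $(e,3)$ with $f(e)\in\Gamma u$. Join $(e,i)$ to $(e',j)$ whenever $e\sim e'$, with one restriction: a vertex $(e,3)$ with $f(e)=\gamma u$ is joined only to vertices $(e',j)$ with $f(e')\in\{\gamma u,\gamma v\}$. The projection $\pi:E\to A_m$ is a morphism whose fibers are complete graphs. Choose a chart $\chi:\LA\to E$ with $\pi\chi=p_m$. Since $|Z|\leq2$, some layer $i_0\in\{0,1,2\}$ misses $\chi(Z)$.

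Say that a vertex of $E$ is \emph{above} its image under $f\pi$. Let $W$ be the set of vertices above $u$ that lie in layer $3$ or in $\chi(Z)$. Define $f':E\to B$ by
\[
f'=\gamma v\ \text{ on }\gamma W\quad(\gamma\in\Gamma),\qquad f'=f\pi\ \text{ outside }\Gamma W.
\]
This map is well defined and equivariant. It satisfies $gf'=gf\pi$, because $g(u)=g(v)$, and it sends $\chi(Z)$ to $v$. So $\psi'=f'\chi$ is as required, provided that $f'$ is a morphism. We check the three conditions.

\emph{Edges go to edges.} Every neighbor of a vertex of $W$ is above $u$ or $v$. For layer $3$ this holds by definition, and for $\chi(Z)$ it holds by the choice of $m$. On vertices above $u$ or $v$, the map $f'$ takes only the values $u$ and $v$. By equivariance this handles all the edges that meet $\Gamma W$. On the other edges, $f'$ agrees with $f\pi$.

\emph{Every edge is covered.} Layer $i_0$ misses $\Gamma W$. It is a copy of $A_m$ on which $f'$ coincides with $f$.

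\emph{Fibers are connected.} The fiber of a vertex $c$ contains the connected set $f^{-1}(c)\times\{i_0\}$. Each vertex $(e,i)\notin\Gamma W$ of that fiber is adjacent to $(e,i_0)$. This settles the case $c\notin\Gamma v$, and by equivariance it remains to consider $c=v$. The remaining vertices of this fiber are the vertices of $\Gamma W$ above $u$. They include the connected set $f^{-1}(u)\times\{3\}$, and each of them is adjacent to a vertex of this set. Finally, this set is joined by an edge to $f^{-1}(v)\times\{i_0\}$, because $f$ is onto the edges.
\end{proof}

\begin{lemma}\label{lem_unique}
Let $\LA$ and $\LA'$ be the limits of two generic sequences, and let $Z\subseteq\LA$ and $Z'\subseteq\LA'$ be classes. There is an equivariant homeomorphism $\LA/{\sim}\to\LA'/{\sim}$ sending $Z$ to $Z'$.
\end{lemma}
\begin{proof}
Since $A_m$ is loopless, the sets $\gamma p_m(Z)$ are pairwise equal or disjoint. Collapse each of them to a vertex, and take the images of edges as edges. This gives a $\Gamma$-graph $A_m^Z$ of the same level and a morphism $c_m:A_m\to A_m^Z$. If a chart $fp_m$ is constant on $Z$, then $f$ factors through $c_m$. The induced map on $A_m^Z$ is a morphism, since its fibers are images of connected sets. The same construction applies to $\LA'$ and $Z'$.

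We build morphisms $B_0\leftarrow B_1\leftarrow\cdots$ and charts $\psi_i:\LA\to B_i$ and $\psi'_i:\LA'\to B_i$. The charts will commute with the bonding maps, and $\psi_i(Z)=\psi'_i(Z')$ will be a single vertex. Let $B_0$ be a point. If $i$ is even, choose $m>i$ such that $\psi_i=fp_m$ for some morphism $f$. Put $B_{i+1}=A_m^Z$ and $\psi_{i+1}=c_mp_m$, with the bonding map induced by $f$. Lemma \ref{lem_pointed} then provides $\psi'_{i+1}$. If $i$ is odd, exchange the roles of $\LA$ and $\LA'$.

Let $\LB$ be the inverse limit of the $B_i$, with coordinatewise adjacency. The map $\Psi=(\psi_i)_i:\LA\to\LB$ is continuous and equivariant. For odd $i$ we have $\psi_i=c_{m_i}p_{m_i}$, where $m_i\to\infty$.

We show that $\Psi$ is a closed surjection. Let $b=(b_i)\in\LB$, and let $x_j\in\LA$ satisfy $\psi_j(x_j)=b_j$ for all $j$. For odd $i$, the vertices $p_{m_i}(x_j)$ with $j\geq i$ lie in the finite set $c_{m_i}^{-1}(b_i)$. So a subsequence of $(x_j)$ converges, and its limit $x$ satisfies $\Psi x=b$. Such points $x_j$ always exist, so $\Psi$ is onto. If $b$ is in the closure of $\Psi(G)$ for a closed set $G$, they can be chosen in $G$, so $b\in\Psi(G)$.

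We show that $x\sim y$ if and only if $\Psi x\sim\Psi y$. One direction is clear. If $\Psi x\sim\Psi y$, then for each odd $i$ the vertices $p_{m_i}x$ and $p_{m_i}y$ are joined in $A_{m_i}$ by a walk of three edges, possibly degenerate. Lift the two intermediate vertices to $\LA$ and apply Lemma \ref{lem_limit}(3) three times. This gives points with $x\sim z\sim z'\sim y$, so $x\sim y$.

Consequently $\sim$ is an equivalence relation on $\LB$, and $\Psi$ induces an equivariant homeomorphism $\LA/{\sim}\to\LB/{\sim}$. The same holds for $(\psi'_i)_i$, using the even indices. Since $Z$ and $Z'$ have the same image in $\LB$, the lemma follows.
\end{proof}

\subsection{Properties of the limit}

\begin{proof}[Proof of Theorem \ref{thm_M}]
Choose finite sets $S_n\subseteq A_n$ of representatives of the vertex orbits, inductively, so that $S_{n+1}$ is mapped into $S_n$. Let $C=\varprojlim S_n$, a zero-dimensional compact subset of $\LA$. If $A_n$ has level $l_n$, then its vertex set is identified with $\Gamma_{l_n}\times S_n$, compatibly with the bonding maps. Since $l_n\to\infty$, the map $(\gamma,c)\mapsto\gamma c$ is a homeomorphism from $\Gamma\times C$ onto $\LA$.

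\emph{Property 1.} Let $M_0$ be the image of $C$ in $M$. Then $M=\Gamma M_0$.

Given $x,y\in\LA$, we construct subdivisions $\mathcal J_n$ of $[0,1]$ into finitely many closed intervals, each interval being labeled by a vertex of $A_n$. We require that the labels, read in order, form a walk from $p_nx$ to $p_ny$. We also require that $\mathcal J_{n+1}$ refines $\mathcal J_n$, and that the label of a subinterval projects to the label of the interval containing it. Start with $\mathcal J_0=\{[0,1]\}$. To pass to $\mathcal J_{n+1}$, lift each edge of the walk, and fill the gaps by walks inside the fibers, starting at $p_{n+1}x$ and ending at $p_{n+1}y$.

Consider the pairs $(\theta,(J_n)_n)$ with $\theta\in J_n\in\mathcal J_n$ and $J_{n+1}\subseteq J_n$ for all $n$. They form a compact space. It maps continuously onto $[0,1]$ by $\theta$, and continuously into $\LA$ by the labels. Two pairs with the same $\theta$ have $\sim$-equivalent images in $\LA$. So we obtain a continuous map $[0,1]\to M$, which is a path from the class of $x$ to the class of $y$.

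\emph{Property 2.} Given a class $Z$, choose $m$ with $l_m\geq n$. Let $U$ be the set of classes contained in the clopen set $p_m^{-1}(\Lambda_np_m(Z))$. By Lemma \ref{lem_limit}(3), the saturation of a closed subset of $\LA$ is closed, so $U$ is open. It is $\Lambda_n$-invariant and contains $Z$. Distinct vertices of $p_m(Z)$ lie in distinct orbits, and their stabilizer is contained in $\Lambda_n$. Hence $\Lambda_np_m(Z)$ is disjoint from its translate by any $\gamma\notin\Lambda_n$, and so is $U$.

\emph{Property 3.} As $P$ is compact and Hausdorff, $\LA\times P\to M\times P$ is a quotient map. Hence so is $\LA\times P\to X(P)$. The latter map factors through the continuous retraction $(\gamma c,k)\mapsto(c,\gamma^{-1}k)$ onto $C\times P$. Therefore $X(P)$ is the quotient of $C\times P$ by the relation
\[
(c,k)\approx(c',k')\iff\exists\gamma\in\Gamma\ (c\sim\gamma c'\text{ and }k=\gamma k').
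\]
The set $\{(c,c',\gamma)\in C\times C\times\Gamma:c\sim\gamma c'\}$ is closed. On this set, $\gamma$ takes finitely many values modulo each $\Lambda_{l_n}$, because $S_n$ is finite and $A_n$ is locally finite. So this set is compact, and the relation $\approx$ is closed. It follows that $X(P)$ is compact and metrizable.

Given $(c,k)$, there are at most two possibilities for the point $\gamma c'$, and each of them determines $\gamma$, $c'$ and $k'$. So the classes of $\approx$ have at most two points, and $\dim X(P)\leq1$ by Fact \ref{fact_dim}(1).

\emph{Property 4.} For a $\Gamma$-graph $A$, let $A^\alpha$ be the same graph with $\gamma$ acting as $\alpha(\gamma)$. Since $\alpha$ is admissible, $A^\alpha$ is a $\Gamma$-graph of the same level. This operation is invertible, and it does not change orbits or morphisms. So $(A_n^\alpha)_n$ is a generic sequence. Apply Lemma \ref{lem_unique} to $(A_n)_n$ with the class $x$ and to $(A_n^\alpha)_n$ with the class $y$.
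\end{proof}

\section{Complexity of homogeneity}\label{sec_main}

\begin{theorem}\label{thm_main}
There is a continuous map $T\mapsto X_T$ from $\Tr$ to $\Cont(\I^3)$ such that every $X_T$ is a curve and the following hold.
\begin{enumerate}
\item If $T$ is ill-founded, then $X_T$ is homogeneous.
\item If $T$ is well-founded, then $X_T$ is not homogeneous. In fact, $X_T\times Y$ is not homogeneous for any non-empty compact metrizable space $Y$.
\end{enumerate}
\end{theorem}

We first derive the answers to Questions \ref{q1} and \ref{q2}.

\begin{corollary}\label{cor_cubes}
For $3\leq n\leq\omega$, the set $\Hg(\I^n)$ is $\an$-complete, and so is the set of homogeneous curves in $\I^n$.
\end{corollary}
\begin{proof}
Both sets are analytic, by Fact \ref{fact_upper} and because the condition $\dim X\leq d$ is $G_\delta$ for each finite $d$ (see \cite[Section 2.5]{HKS}). Regarding $\I^3$ as a face of $\I^n$, Theorem \ref{thm_main} reduces the ill-founded trees to each of them.
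\end{proof}

\begin{corollary}\label{cor_dim}
For $1\leq d\leq\infty$, the homogeneous continua of dimension $d$ form a $\an$-complete subset of $\Cont(\I^\omega)$.
\end{corollary}
\begin{proof}
The set is analytic as before. Let $Y$ be the torus of dimension $d-1$, or $(\R/\ZZ)^\N$ if $d=\infty$, and embed $\I^3\times Y$ in $\I^\omega$. Multiplying a compact metrizable space by a circle raises its dimension by one \cite[Section III.4]{HW41}, so $X_T\times Y$ has dimension $d$. It depends continuously on $T$, and it is homogeneous if and only if $T$ is ill-founded.
\end{proof}

The space $X_T$ will be a copy of $X(K_T)$. Let $q:M\times K\to X(K_T)$ be the quotient map, which is open.

\paragraph{Monodromy.}
The next lemma explains where integer coefficients enter. A loop is compact, so at each level it has a monodromy in the discrete group $\Gamma_n$. Together these form an element of $\Gamma$ itself, and not merely of a profinite completion of $\Gamma$.

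\begin{lemma}\label{lem_monodromy}
There is a continuous map $w:X(K_T)\to\R/\ZZ$ such that, for all $x\in M$ and $k\in K$,
\[
q(x,k)\in O(X(K_T),w)\iff\text{some $\gamma\in\Gamma$ with $\deg\gamma=1$ fixes $k$}.
\]
\end{lemma}
\begin{proof}
Cover $X(K_T)$ by finitely many open sets $q(U_j\times K)$, where $U_j$ is as in Theorem \ref{thm_M}(2) for $n=1$. Let $(\theta_j)$ be a partition of unity with supports contained in these sets. Define $d_j$ on $\Gamma U_j\times K$ by giving it the value $\deg\gamma$ on $\gamma U_j\times K$. This function is well defined and locally constant, because $\deg$ vanishes on $\Lambda_1$. Then $\tilde w=\sum_j(\theta_j\circ q)\,d_j$ is a continuous real function on $M\times K$, and
\[
\tilde w(\gamma x,\gamma k)=\tilde w(x,k)+\deg\gamma .
\]
It induces a continuous map $w:X(K_T)\to\R/\ZZ$.

Suppose that $\gamma$ has degree $1$ and fixes $k$. Take a path $\zeta$ in $M$ from $x$ to $\gamma x$. Then $q(\zeta(\cdot),k)$ is a loop at $q(x,k)$, and $\tilde w$ increases by $1$ along $(\zeta(\cdot),k)$. So $q(x,k)\in O(X(K_T),w)$.

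Conversely, let $\eta$ be a loop at $q(x,k)$ such that $w\circ\eta$ has winding number $1$. Put $Y_n=(M\times K)/\Lambda_n$. By Theorem \ref{thm_M}(2), every point of $Y_n$ has a neighborhood that is disjoint from its translates by the non-trivial elements of $\Gamma_n$. So $Y_n\to X(K_T)$ is a covering map, and $\Gamma_n$ acts freely and transitively on its fibers.

Let $\eta_n$ be the lift of $\eta$ to $Y_n$ that starts at the image of $(x,k)$. It ends at the translate of that point by a unique $\gamma_n\in\Gamma_n$. By uniqueness of lifts, $\eta_{n+1}$ projects to $\eta_n$, so $\gamma_{n+1}$ projects to $\gamma_n$. Hence the $\gamma_n$ define an element $\gamma\in\Gamma$, and each $\eta_n$ ends at the image of $(\gamma x,\gamma k)$.

The function $\tilde w$ descends to $Y_1$, and along $\eta_1$ it is a lift of $w\circ\eta$ to $\R$. Therefore $\deg\gamma=1$.

Now let $K_0$ be an open subgroup of $K$. By continuity of $r$ and $\ell_T$, there is $n\geq1$ such that $\Lambda_n$ acts on $K$ by translations belonging to $K_0$. The projection $M\times K\to K/K_0$ then descends to a continuous map from $Y_n$ to a discrete set. This map is constant along $\eta_n$, so $\gamma k-k\in K_0$. As $K_0$ is arbitrary, $\gamma k=k$.
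\end{proof}

\paragraph{The reduction.}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $\Gamma$ act on $\Tr\times K$ by fixing the first coordinate and acting on $\{T\}\times K$ as on $K_T$. This action is continuous. By Theorem \ref{thm_M}(3) and Fact \ref{fact_dim}(2), we may regard $X(\Tr\times K)$ as a subset of $\I^3$. Let $X_T$ be the image of $M\times\{T\}\times K$ in this set.

The natural map $X(K_T)\to X_T$ is a continuous bijection between compact metrizable spaces, so we identify the two. The set $X_T$ is also the image of $M_0\times\{T\}\times K$ under a fixed continuous map $M_0\times\Tr\times K\to\I^3$. Since $M_0\times K$ is compact, $X_T$ depends continuously on $T$ in the Hausdorff metric.

The set $q(M\times\{0\})=q(M\times\Gamma0)$ is path-connected. It is dense in $X_T$, because the orbit $\Gamma0$ is dense in $K$. So $X_T$ is a continuum of dimension at most $1$. Since $t$ fixes $0$, Lemma \ref{lem_monodromy} shows that $X_T$ contains a non-constant loop. Hence $X_T$ is a curve.

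Suppose that $T$ is ill-founded, and take two points $q(x,k)$ and $q(y,k')$. Let $\alpha$ be given by Proposition \ref{prop_action}(1) for $k_0=k'-k$. Let $h$ be given by Theorem \ref{thm_M}(4) for $\alpha$, $x$ and $y$. The homeomorphism
\[
H(z,l)=(h(z),\,l+k_0)
\]
of $M\times K$ satisfies $H(\gamma z,\gamma l)=\alpha(\gamma)H(z,l)$. It therefore permutes the orbits and induces a homeomorphism of $X_T$. That homeomorphism sends $q(x,k)$ to $q(y,k')$, so $X_T$ is homogeneous.

Suppose that $T$ is well-founded. Let $w$ be given by Lemma \ref{lem_monodromy}, and fix $x\in M$. The point $q(x,0)$ belongs to $O(X_T,w)$, because $t$ fixes $0$. By Proposition \ref{prop_action}(2), the points $q(x,(a,0,0))$ with $a\in\ZZ_5\setminus\ZZ$ do not belong to it. Such $a$ can be taken arbitrarily close to $0$, so $O(X_T,w)$ is not open. If $w'$ is the composition of $w$ with the projection $X_T\times Y\to X_T$, then
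\[
O(X_T\times Y,w')=O(X_T,w)\times Y,
\]
which is not open either. By Lemma \ref{lem_open}, the space $X_T\times Y$ is not homogeneous.
\end{proof}

\begin{remark}
The two dimensions in Theorem \ref{thm_main} are the least possible. A zero-dimensional continuum is a point, and $\Hg(\I^2)$ is Borel.
\end{remark}

\begin{remark}
Our method does not apply to path-connected continua, since for them the set $O(X,w)$ is either empty or the whole space. In particular, we do not determine the complexity of homogeneity among locally connected continua of dimension at least two.
\end{remark}

\begin{thebibliography}{99}

\bibitem{And58} R. D. Anderson. One-dimensional continuous curves and a homogeneity theorem. \emph{Ann. of Math.} 68 (1958), 1--16.

\bibitem{CDM05} R. Camerlo, U. B. Darji and A. Marcone. Classification problems in continuum theory. \emph{Trans. Amer. Math. Soc.} 357 (2005), 4301--4328.

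\bibitem{Cas61} J. H. Case. Another 1-dimensional homogeneous continuum which contains an arc. \emph{Pacific J. Math.} 11 (1961), 455--469.

\bibitem{DM08} R. Downey and A. Montalb\'an. The isomorphism problem for torsion-free abelian groups is analytic complete. \emph{J. Algebra} 320 (2008), 2291--2300.

\bibitem{Eff65} E. G. Effros. Transformation groups and $C^*$-algebras. \emph{Ann. of Math.} 81 (1965), 38--55.

\bibitem{Eng78} R. Engelking. \emph{Dimension Theory}. North-Holland, 1978.

\bibitem{FO02} R. Fokkink and L. Oversteegen. Homogeneous weak solenoids. \emph{Trans. Amer. Math. Soc.} 354 (2002), 3743--3755.

\bibitem{HO16} L. C. Hoehn and L. G. Oversteegen. A complete classification of homogeneous plane continua. \emph{Acta Math.} 216 (2016), 177--216.

\bibitem{HKS} M. Hoyrup, T. Kihara and V. Selivanov. Degree spectra of homeomorphism type of compact Polish spaces. arXiv:2004.06872, version of January 2024.

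\bibitem{HW41} W. Hurewicz and H. Wallman. \emph{Dimension Theory}. Princeton University Press, 1941.

\bibitem{IS06} T. Irwin and S. Solecki. Projective Fra\"iss\'e limits and the pseudo-arc. \emph{Trans. Amer. Math. Soc.} 358 (2006), 3077--3096.

\bibitem{Kec95} A. S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{Kru21} P. Krupski. On the descriptive complexity of homogeneous continua. arXiv:2103.01202, 2021.

\bibitem{PS22} A. Panagiotopoulos and S. Solecki. A combinatorial model for the Menger curve. \emph{J. Topol. Anal.} 14 (2022), 203--229.

\bibitem{Pra02} J. R. Prajs. A homogeneous arcwise connected non-locally-connected curve. \emph{Amer. J. Math.} 124 (2002), 649--675.

\bibitem{RT71} J. T. Rogers, Jr. and J. L. Tollefson. Homogeneous inverse limit spaces with nonregular covering maps as bonding maps. \emph{Proc. Amer. Math. Soc.} 29 (1971), 417--420.

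\bibitem{Sch66} R. M. Schori. Inverse limits and homogeneity. \emph{Trans. Amer. Math. Soc.} 124 (1966), 533--539.

\end{thebibliography}

\end{document}
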